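# The Markov Limit of the Quantum Vlasov Equation in Weak Fields at Fixed Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak electric field is screened by Schwinger pairs only after an exponentially long time. We prove that a local Vlasov equation describes this process in mean field scalar QED in 1+1 dimensions, with backreaction, through any fixed number of plasma oscillations. The coupling $e\le 2m$ is held fixed while $\lambda=m^2/eE\to\infty$. In a number basis built from constant field solutions, the quantum Vlasov equation has an exact delta function term. The remaining memory terms change the number of created pairs by a relative amount $O(1/\lambda)$. The limiting dynamics is found explicitly. The field first vanishes at $t\sim\pi\sqrt{\lambda/2}\,e^{\pi\lambda/2}/e_R$, where $e_R$ is the renormalized charge, and oscillates as a triangular wave. Pairs are created in short bursts governed by a parameter-free hierarchy of Liouville-type equations.

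## I. Introduction

Kinetic equations are the usual means of following a quantum field far from equilibrium. Pair creation by a uniform electric field [2] is the simplest setting in which they can be tested against field theory. A source that creates pairs at zero longitudinal momentum was introduced phenomenologically [3], and was later compared with numerical mean field evolutions [4].

Kluger, Mottola and Eisenberg [1] derived a nonlocal equation for the adiabatic particle number. They extracted a local source from the constant field solutions, and argued from a separation of time scales that it remains valid with backreaction when $\lambda\gg1$. They tested this numerically at $\lambda=1$, without bounding the error.

Later comparisons of quantum and kinetic backreaction have also been numerical [5,6]. Ruffini, Vereshchagin and Xue [7] assumed the local source in a fluid model. They reduced its weak field limit to a second order equation, of which our equation for the first burst is a limiting one dimensional analog. Exponentially small transitions in a *prescribed* field are well understood [8]. There are theorems on avoided crossings in linear and weakly nonlinear systems [9], and on the Vlasov limit without pair creation [10]. Backreaction in the massive Schwinger model has been treated analytically in the opposite, strong field regime [11]. We know of no controlled derivation of the weak field claim of [1].

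The difficulty is that three very different times are involved:

1. the duration $\lambda/m$ of one creation event;
2. the duration $T/\lambda$ of a burst of creation;
3. the plasma period, of order $T\sim\sqrt\lambda\,e^{\pi\lambda/2}/e_R$.

The Schwinger amplitude must be resolved over the whole time $T$, although it is exponentially smaller than the vacuum polarization. The field is itself unknown and contains rapid oscillations, which can create pairs perturbatively. At fixed $e$ this feedback is of order one.

Our proof uses a number basis in which a constant field produces no memory term. The remaining feedback is controlled by a smoothing estimate of the kind introduced by Kato [12]. Dispersive estimates have been used in a similar role for the Landau–Pekar equations [13].

Section II states the result. Section III gives the exact equations in the new basis. Section IV treats dephasing, Section V solves the backreaction problem, and Section VI bounds the memory term and completes the proof. Technical derivations are in two Appendices.

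## II. Scalar QED in the Weak Field Limit

Set $\hbar=c=m=1$. Write $F=eE=\dot a$ with $a(0)=0$, and let $p=k+a(t)$, $\omega=\sqrt{1+p^2}$, $v=p/\omega$. In one space dimension the mean field equations of [1] for a pure state are

$$\ddot f_k+\omega^2f_k=0,\qquad f_k\dot f_k^*-\dot f_kf_k^*=i,\tag{2.1}$$

$$\dot F=-e^2J,\qquad J=\int\frac{dk}{2\pi}\big(2p|f_k|^2-v\big).\tag{2.2}$$

They conserve the energy

$$\frac{F^2}{2e^2}+\int\frac{dk}{2\pi}\big(|\dot f_k|^2+\omega^2|f_k|^2-\omega\big).\tag{2.3}$$

Let $F(0)=F_0=1/\lambda$, and define

$$\beta=e^{-\pi\lambda/2},\quad \frac1{e_R^2}=\frac1{e^2}+\frac1{12\pi},\quad L=\frac1{e_R\lambda^{3/2}\beta},\quad T=\pi\lambda^2L,\quad n_*=\beta^2L .\tag{2.4}$$

Thus $F_0T=\pi\lambda L$ and $n_*T=\pi/(e_R^2\lambda)$.

Initially, modes with $k<0$ are in the *in* vacuum of the constant field $F_0$, and modes with $k>0$ are in its *out* vacuum. This describes a polarized vacuum in which no pair has yet been created. We allow any additional Bogoliubov mixing of modulus at most $\beta^{3/4}/\omega^2$. Appendix A shows that the solution exists for all time.

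To describe the limit, define successively

$$w_n(Y)=\sum_{j<n}\int|Y-y|\,\rho_j(y)\,dy+\int_{B_n(Y)}|Y-y|\,\rho_n(y)\,dy,\qquad \rho_n=e^{-w_n}.\tag{2.5}$$

Here $B_1=(0,Y)$, and $\rho_1$ is set to zero for $y<0$. For $n\ge2$, $B_n=(-\infty,Y)$ if $n$ is odd and $B_n=(Y,\infty)$ if $n$ is even. Differentiation gives $w_n''=e^{-w_n}+2\sum_{j<n}\rho_j$. In particular,

$$w_1=2\ln\cosh(Y/\sqrt2).$$

For $n\ge2$ the first term of (2.5) grows linearly in $|Y|$. So (2.5) is a Volterra equation with an exponentially decaying kernel, and it has a unique solution.

The numbers $M_n=\sum_{j\le n}\int\rho_j$ increase strictly from $M_1=\sqrt2$. Jensen's inequality gives $M_n-M_{n-1}\le2/M_{n-1}$, so $M_n^2\le6n$. Put

$$s_1=0,\qquad s_{n+1}=s_n+2/M_n ,$$

so that $s_n\to\infty$. Let $\mathcal F(s)$ be the piecewise linear function with $\mathcal F(s_n)=(-1)^{n-1}$.

**Theorem.** *Fix $0<e\le2$ and $s_*<\infty$. As $\lambda\to\infty$, the following hold uniformly for $0\le t\le s_*T$.*

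*(a) The particle number $N_k$ defined in Section III satisfies*

$$\int G(k)N_k(t)\,dk=\int_0^tG(-a)\,|F|e^{-\pi/|F|}\,dt'+O(n_*/\lambda)\,\|G\|_{BV}\tag{2.6}$$

*for every $G$ with $\|G\|_{BV}=\sup|G|+\operatorname{Var}G<\infty$. Moreover,*

$$F(t)=F_0-\frac{e_R^2}{\pi}\int_0^tdt'\int vN\,dp+O(\lambda^{-3/2}).\tag{2.7}$$

*(b) $F(t)/F_0=\mathcal F(t/T)+o(1)$.*

*(c) Near $t=s_nT$, for bounded $Y=a/L$,*

$$|F|/F_0=1-\frac{w_n(Y)+o(1)}{\pi\lambda}.\tag{2.8}$$

*After this $n$th burst the pair density is $(M_n+o(1))\,n_*/2\pi$.*

Equation (2.6) is the weak form of

$$\partial_tN+F\partial_pN=|F|e^{-\pi/|F|}\delta(p).$$

Its main term is of order $n_*$. By (b), the field first vanishes at

$$t=(1+o(1))\,\frac{\pi}{\sqrt2}\,\frac{\sqrt\lambda\;e^{\pi\lambda/2}}{e_R}.\tag{2.9}$$

Below, $A\lesssim B$ allows a constant depending on $e$ and $s_*$, while $A\prec B$ also allows a fixed power of $\lambda$. The letter $c$ denotes a positive constant. We write $\langle g,u\rangle=\int gu\,dp$. The $L^2$ norms in momentum, in time, and in both are $\|\cdot\|$, $\|\cdot\|_t$ and $\|\cdot\|_{t,p}$.

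## III. The Constant Field Number Basis

A number basis for a mode is specified by a complex frequency $z(t)$ with $\Omega=\operatorname{Re}z>0$. The adiabatic basis of [1] is $z=\omega$. Define

$$\zeta=\frac{i\dot f}{f},\qquad R=\frac{z-\zeta}{z^*+\zeta},\qquad N=\frac{|R|^2}{1-|R|^2},\qquad C=\frac{R}{1-|R|^2}.$$

The mode equation is $\dot\zeta=i(\zeta^2-\omega^2)$. Differentiating the definitions gives

$$\dot N=2\operatorname{Re}(\sigma^*C),\qquad \dot C=2i\hat\Omega C+\sigma(1+2N),\tag{3.1}$$

$$\sigma=\frac{\dot z-i(z^2-\omega^2)}{2\Omega},\qquad \hat\Omega=\Omega+\operatorname{Im}\sigma .$$

We also have $|C|^2=N(1+N)$ and the identities

$$X\equiv1+2N+2\operatorname{Re}C=2\Omega|f|^2,\qquad \operatorname{Im}C=|f|^2\operatorname{Im}z-\tfrac12\partial_t|f|^2,\tag{3.2}$$

$$|\dot f|^2+\omega^2|f|^2-\omega=\frac{|z-\omega|^2}{2\Omega}(1+2N)+2\omega N+\frac{\operatorname{Re}[(\omega^2-z^{*2})C]}{\Omega}.\tag{3.3}$$

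For a constant field $D$, let $z(p,D)$ solve $D\partial_pz=i(z^2-\omega^2)$ on each half line $p\gtrless0$, with $z-\omega\to0$ at infinity. This is the *in* solution before a mode reaches $p=0$ and the *out* solution afterwards. It obeys $z(-p,D)=z(p,-D)=z(p,D)^*$. Appendix A shows that, for small $|D|$,

$$z=\omega-\frac{iDp}{2\omega^2}+O(D^2\omega^{-3}),\qquad |\partial_p^j\partial_D^lz|\lesssim\omega^{1-j-2l}.\tag{3.4}$$

At $p=0$ the *in* solution contains $(\operatorname{Im}z/\Omega)^2$ *out* particles. By the exact connection formula for a constant field ([1], Section IV), this number is $e^{-\pi/|D|}$. Hence

$$|\operatorname{Im}z(0^+,D)|=\Omega(0,D)\,e^{-\pi/2|D|}.\tag{3.5}$$

It is convenient to remove the discontinuity of $z$ where it is negligible. We subtract from $z$ the function $i\kappa(D)\operatorname{Im}z(0^+,D)\operatorname{sgn}(p)e^{-|p|}$. Here $\kappa$ is an even smooth cutoff, equal to 1 for $|D|\le F_0/8$ and to 0 for $|D|\ge F_0/4$. The subtraction and the derivatives of it that we use are $O(\beta^3e^{-|p|})$.

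Now let $D$ depend on time, and put $\varphi=F-D$ and $h=\dot D$. With $d=p/2\omega^2$ and $\xi=p/8\omega^4$,

$$\sigma=\frac{\varphi\,\partial_pz+h\,\partial_Dz}{2\Omega}+O(\beta^3e^{-|p|})
=\varphi d-2i\omega\xi h+O(|D|\omega^{-3})(|\varphi|+|h|)+O(\beta^3e^{-|p|}).\tag{3.6}$$

When a mode crosses $p=0$, $\operatorname{Im}z$ jumps while $\Omega$ and $X$ are continuous. By (3.2) and (3.5),

$$\Delta N=\gamma^2X+2\gamma\operatorname{Im}C,\qquad \Delta C=i\gamma X-\Delta N,\qquad \gamma=\pm(1-\kappa)e^{-\pi/2|D|}.\tag{3.7}$$

Equations (3.1) and (3.7) are an exact form of the quantum Vlasov equation. The jump contains the Bose enhanced Schwinger source $\gamma^2(1+2N)$ together with interference terms. Apart from the negligible cutoff term, the continuous part is proportional to $\varphi$ and $h$, rather than to the field.

We fix $D$ by requiring

$$\varphi=-e^2P,\qquad P=\frac1\pi\int b\operatorname{Im}C\,dp,\qquad b=\frac p{2\Omega^2}=d+O(D^2\omega^{-5}).\tag{3.8}$$

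By (3.2), at fixed $f$ we have $\partial_DP=-\chi+O(\|C\|)$, where

$$\chi(D)=-\frac1\pi\int\frac{b\,\partial_D\operatorname{Im}z}{2\Omega}\,dp=\frac1{12\pi}+O(D^2).$$

The implicit function theorem therefore determines $D(t)\in C^1$ as long as $\|C\|$ is small. Initially $D=F_0+O(\beta^{3/4})$ and $C=O(\beta^{3/4}\omega^{-2})$.

Maxwell's equation becomes $h=-e^2(J-\dot P)$. Since $\Omega$ is even in $p$,

$$J=\frac1\pi\int\frac p\Omega\,(N+\operatorname{Re}C)\,dp .$$

Also $\partial_t\operatorname{Im}C=2\Omega\operatorname{Re}C+X\operatorname{Im}\sigma$, and the jumps do not contribute to $\dot P$ because $b(0)=0$. Thus

$$J-\dot P=\frac1\pi\int\Big[\frac{pN}\Omega-(F\partial_pb+h\partial_Db)\operatorname{Im}C-bX\operatorname{Im}\sigma\Big]dp .$$

In the last term write $X=1+2(N+\operatorname{Re}C)$. The constant 1 contributes $\chi h+O(\beta^3)$, since its $\varphi$ part vanishes by parity. This produces the renormalized charge:

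$$h=h_s+h_r,\qquad h_s=-\frac{e_R^2}\pi\int vN\,dp,\tag{3.9}$$

$$|h_r|\lesssim|F|\,|\langle\partial_pb,\operatorname{Im}C\rangle|+D^2\|C\|^2+(|\varphi|+|h|)\|C\|+\beta^3 .\tag{3.10}$$

## IV. Dephasing of the Created Pairs

The proof is a continuity argument. Call *pass $n$* the interval around $s_nT$ on which $(-1)^{n-1}\mathcal F(t/T)\ge1/10$. Under the assumptions below, $a$ is strictly monotone in each pass, and all jumps occur in passes.

Let $\tau_n(k)$ be the time at which mode $k$ crosses $p=0$ in pass $n$. Let $\gamma_n(k)$ be the corresponding value of $\gamma$, or zero if there is no crossing. Decompose

$$C=C^S+\xi h_s+u,\qquad C^S=\sum_n i\gamma_n\,1_{t>\tau_n}\exp\Big(2i\int_{\tau_n}^t\hat\Omega\,dt'\Big).\tag{4.1}$$

The three terms are the Schwinger pairs, a real local correction, and the remainder. Put $\mu=|D|+|\varphi|+\beta^{3/5}$.

Assume that on $[0,t_*]$, with $t_*\le s_*T$,

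$$|D|\le F_0(1+1/\lambda),\qquad |D/F_0-\mathcal F(t/T)|\le\delta_0,\tag{4.2}$$

$$\|C\|\le\beta^{1/3},\qquad \sup_k\int_0^{t_*}\omega^{-2}dt\le\beta^{-2/3},\tag{4.3}$$

$$\sup_t\|u\|+\|\mu^{1/2}u/\omega\|_{t,p}+\|\varphi\|_t+\|h_r\|_t\le\lambda^{-3/4}\sqrt{n_*}.\tag{4.4}$$

We use two small constants $\delta_0\ll\delta$, depending only on $s_*$. The inequalities are strict at $t_*=0$. We shall show that for large $\lambda$ they imply their own strict versions. They then hold up to $s_*T$.

By (4.2), $|\gamma_n|\lesssim\beta$, and $C^S$ is supported in $|k|\lesssim F_0T$. Equations (4.1) and (3.8)–(3.10) then give

$$\|C\|,\ |\varphi|,\ |h|,\ \|\varphi\|_t,\ \|h\|_t\prec\beta^{1/2},\qquad |h|\lesssim\mu,\qquad |\varphi|\lesssim\|u\|+\lambda\beta .\tag{4.5}$$

This already improves the first bound in (4.3).

By (3.1), $\operatorname{arsinh}2|C|$ changes at a rate at most $2|\sigma|$, and each jump changes it by $O(\beta)$. The Cauchy–Schwarz inequality and (4.3) give

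$$\sup_{t,k}|C|\prec\beta^{1/6}.\tag{4.6}$$

By (4.2), $a(t)=F_0T\big[\int_0^{t/T}\mathcal F+O(\delta_0)\big]$. Between $s_n$ and $s_{n+1}$ one has $\mathcal F^2=1-2M_n|\int_0^s\mathcal F|$. So modes with $|k|\ge\delta F_0T$ cross only when $|D|\le(1-\delta/2)F_0$, and for them

$$|\gamma_n|\le\beta^{1+\delta/2}.\tag{4.7}$$

Modes with $|k|\le2\delta F_0T$ cross at $\tau_n=(s_n+O(\delta))T$, where $|F|\ge F_0/2$. For these modes consider

$$\Phi(k)=2\int_{\tau_n}^{t'}\hat\Omega\,dt .$$

Here $t'$ is either $\tau_l(k)$ with $l>n$, or a fixed time in pass $l>n$ at which $|p|\le2\Lambda$, where $\Lambda=\beta^{-1/10}$.

We have $\partial_p\hat\Omega=\operatorname{sgn}p+O(\omega^{-2})$, and each crossing contributes $O(\lambda)$ to $\partial_k\Phi$. Hence

$$\partial_k\Phi=2\int_{\tau_n}^{t'}\operatorname{sgn}p\,dt+O(\beta^{-2/3}),\qquad
\int_{\tau_n}^{t'}\operatorname{sgn}p\,dt=T\Big[\sum_{j=n}^{l-1}\frac{2(-1)^{j-1}}{M_j}+O(\delta)\Big].\tag{4.8}$$

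The alternating sum cannot vanish, because $M_j$ increases strictly. This is why different bursts do not interfere: each burst shortens the next half period. We fix $\delta$ so small that the bracket stays away from zero for the finitely many $n<l$ involved.

On a unit interval of $k$, $\partial_k\Phi$ is therefore a constant of modulus $\gtrsim T$, plus $O(\beta^{-2/3})$. Integrating the linear part of the phase by parts gives, on such an interval,

$$\Big|\int A\,e^{i\Phi}dk\Big|\prec\beta^{1/3}\|A\|_{BV}.\tag{4.9}$$

For these modes $|\partial_k\gamma_n|\prec\beta|h|$, and $t>\tau_l(k)$ restricts $k$ to an interval. So (4.7) and (4.9) remove all cross terms in $|C^S|^2$:

$$\int G\,|C^S|^2dk=\sum_n\int_{\tau_n<t}G\,\gamma_n^2\,dk+O(\beta^cn_*)\|G\|_{BV}.\tag{4.10}$$

The norm of $G$ is needed only on the support of $C^S$.

## V. Backreaction

The Schwinger rate changes by a factor of order one when the field changes by a fraction $1/\lambda$. We obtain the field to this accuracy from energy conservation.

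The vacuum term in (3.3) contributes $D^2/24\pi+O(D^4)$ to the energy, and is a smooth even function of $D$. The term linear in $C$ is $O(\|C\|)$. Hence

$$F_0^2-D^2=\frac{2e_R^2}\pi\big(1+O(\lambda^{-2})\big)\int|p|N\,dp+O(\beta^{1/3}).\tag{5.1}$$

This improves the first bound in (4.2).

To use (5.1) we must control large momenta. Let $K_0\asymp F_0T$ exceed $4\sup|a|$. Modes with $|k|\ge K_0$ have no jumps, and (3.1) gives $|C_k|\prec1/|k|$. The term $2\sigma N$ therefore contributes $\prec|k|^{-3}$ to $C_k$.

On a shell $|k|\asymp K$, the contribution linear in $\sigma$ is an operator $\mathcal T$ acting on $\varphi$ and $h$. Its amplitude is a symbol of order $-1$ in $p$. The phase between times $t'$ and $t$ has $k$ derivative of modulus comparable to $|t-t'|$. Two integrations by parts, with a smooth shell cutoff, bound the kernel of $\mathcal T^*\mathcal T$ by $K^{-1}(1+K|t-t'|)^{-2}$. Thus $\|\mathcal T\|\lesssim1/K$, and summing over dyadic shells gives

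$$\int_{|k|\ge K_0}|p|\,|C|^2dk\prec\beta^2 .$$

On $|k|\le K_0$, (4.4) gives

$$\int|p||u|^2dk\lesssim F_0T\lambda^{-3/2}n_*\asymp\lambda^{-1/2}(L\beta)^2 .$$

Now put $y=-k/L$ and $\rho_n^\lambda(y)=\gamma_n^2/\beta^2$, and define

$$W=\sum_n\int_{\tau_n<t}|Y-y|\,\rho_n^\lambda(y)\,dy,\qquad \tilde W=\frac{\pi\lambda}2\Big(1-\frac{D^2}{F_0^2}\Big).$$

The last two estimates, (4.6), (4.10) and the triangle inequality in $L^2(|p|\,dk)$ turn (5.1) into

$$\tilde W=W+O(\lambda^{-1/4})(1+W).\tag{5.2}$$

On the other hand,

$$\beta^{-2}e^{-\pi/|D|}=\exp\Big\{-\pi\lambda\Big[\big(1-2\tilde W/\pi\lambda\big)^{-1/2}-1\Big]\Big\}\le e^{-\tilde W}.$$

Equality holds up to a factor $1+O(1/\lambda)$ when $\tilde W$ is bounded. So during pass $n$ we have $\rho^\lambda_n(Y)\le2e^{-W/2}$ everywhere, and $\rho_n^\lambda(Y)=e^{-W}+o(1)$ for bounded $Y$. This is a perturbation of (2.5).

In the first pass, Gronwall's inequality gives convergence to $\rho_1$ on bounded intervals. The pairs created for $0<y<1$ then force $W\ge c|Y|-O(1)$ at all later times. Hence $\rho_n^\lambda\lesssim e^{-c|y|}$ for every $n$.

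Suppose convergence is known for the earlier passes, and let $\epsilon(y)=(1+|y|)|\rho_n^\lambda-\rho_n|$. Since $|Y-y|\le(1+|Y|)(1+|y|)$, on any bounded range of $Y$ we have

$$\epsilon(Y)\lesssim o(1)+(1+|Y|)^2e^{-c|Y|}\int_{B_n(Y)}\epsilon\,dy .$$

The tails of $\epsilon$ are uniformly exponentially small. Gronwall's inequality and induction on $n$ give

$$\int(1+|y|)\,|\rho_n^\lambda-\rho_n|\,dy\to0\tag{5.3}$$

over the range traversed by time $t_*$. In particular $\|C\|^2\lesssim n_*$. Together with (5.2), this proves part (c) up to time $t_*$.

Next, (4.10) with $G=v$ gives

$$h_s=-\frac{F_0}T\Big[\sum_n\int_{\tau_n<t}\operatorname{sgn}(Y-y)\,\rho_n^\lambda\,dy+o(1)\Big].\tag{5.4}$$

Between the $n$th and $(n+1)$th zeros of $Y$, the bracket is $(-1)^{n-1}M_n+O(e^{-c|Y|})+o(1)$. Bounded values of $Y$ occupy only a time $O(T/\lambda)$. By (4.4), $\int|h_r|dt\lesssim\lambda^{-5/4}=o(F_0)$.

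Thus $D/F_0$ is linear between these zeros, with slope $(-1)^nM_n/T$, up to an error $o(1)$. Integrating once more places the next zero of $Y$ at $(s_{n+1}+o(1))T$. By induction $D/F_0-\mathcal F\to0$. This improves the second bound in (4.2) and proves (b) up to time $t_*$.

We also need finer control where the field reverses. When $|\mathcal F|\le1/2$ we have $|a|\gtrsim F_0T$, so (4.7) gives $\langle\partial_pb,C^S\rangle=O(\beta^{1+c})$. Then (3.10) and (4.5) give $|h_r|\lesssim o(n_*)+|D|\,\|u/\omega\|$. Moreover,

$$|D|\,\|u/\omega\|\le\lambda^{-3/4}n_*+|D|\cdot\frac{\lambda^{3/4}|D|\,\|u/\omega\|^2}{n_*}.$$

By (4.4), the last fraction has time integral at most $\lambda^{-3/4}$. Hence on each such interval

$$\dot D=\pm(M_n+o(1))F_0/T+B(t)D,\qquad \int|B|\,dt=o(1).$$

It follows that $De^{-\int B}$ is strictly monotone. So $D$ has at most one zero per reversal, and the set $\{|D|\le x\}$ has measure $\prec x/\beta$.

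The zeros of $D$ divide $[0,t_*]$ into a bounded number of *windows*. Consider one with $D\ge0$; the others follow by reflection. The set $\mathcal G=\{|D|\le2|\varphi|\}$ has measure at most

$$|\{|D|\le\beta^{2/3}\}|+4\beta^{-4/3}\|\varphi\|_t^2\prec\beta^{-1/3}.$$

Outside $\mathcal G$ we have $F\ge D/2$, and also $\mu\le5F$ unless $D\le\beta^{3/5}$. Writing $x_\pm=\max(\pm x,0)$, we obtain

$$\int F_-\,dt\le\int_{\mathcal G}|\varphi|\,dt\prec\beta^{1/3},\qquad \int(\mu-5F)_+\,dt\prec\beta^{1/5}.\tag{5.5}$$

Since $\int F\omega^{-2}dt\le\pi$, it follows that

$$\int\omega^{-2}dt\le\beta^{-3/5}\int\mu\,\omega^{-2}dt\lesssim\beta^{-3/5}.$$

This improves the second bound in (4.3).

## VI. Uniform Estimate of the Memory Term

It remains to improve (4.4). Let $\mathcal B$ consist of the continuous functions $g(p)$ that are $C^2$ on each half line and satisfy

$$g(0)=0,\qquad |g|\le\omega^{-3/4},\qquad |g'|,|g''|\le\omega^{-7/4}.$$

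On a window beginning at $t_0$, define

$$\|u\|_*=\sup_t\|u\|+\|\mu^{1/2}u/\omega\|_{t,p}+\sup_{g\in\mathcal B}\|\langle g,u\rangle\|_t .$$

Appendix B proves two facts. First, suppose that

$$\dot u-2i\hat\Omega u=\psi(t)g(p)+S_1+S_2,\qquad g\in\mathcal B,$$

with jumps $j(k)$ at the crossings where $\gamma_n\ne0$. Then

$$\|u\|_*\lesssim\|u(t_0)\|+\|\psi\|_t+\int\|S_1\|dt+\|\omega\mu^{-1/2}S_2\|_{t,p}+\|j\|.\tag{6.1}$$

Second, if $u(t_0)=0$ and the only source is $\psi d$ with $\psi$ real, then

$$\|\operatorname{Im}\langle d,u\rangle\|_t\le\tfrac34\|\psi\|_t\tag{6.2}$$

for large $\lambda$. Neither constant grows with the exponentially large length of the window.

We first show that the Schwinger pairs produce little polarization:

$$\|\langle b,C^S\rangle\|_t+\|F\langle\partial_pb,C^S\rangle\|_t\lesssim\lambda^{-1}\sqrt{n_*}.\tag{6.3}$$

Split the integrals smoothly at $|p|\sim\Lambda$. The outer part of $d$ is $O(\Lambda^{-1/4})$ times an element of $\mathcal B$. By (6.1), it contributes $\prec\Lambda^{-1/4}\beta^{1/2}$. The outer parts of $b-d$ and $\partial_pb$ contribute $O(\beta/\Lambda)$ pointwise.

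In the inner part, modes with $|k|\ge\delta F_0T$ contribute $O(\beta^{1+c})$ pointwise, by (4.7). So do waves from earlier passes, by (4.9). All these terms are $O(\beta^c\sqrt{n_*})$ in $\|\cdot\|_t$.

There remains the wave from the current pass, say with $D>0$. It was created within a time $O(\lambda\Lambda)$. By (4.5), freezing $D$ over this time gives a relative error $\prec\Lambda^3\beta^{1/2}=\beta^{1/5}$. The frozen wave is

$$i\gamma\exp\Big(\frac{2i}D\int_0^p\Omega\,dp'\Big),\qquad p>0 .$$

Two integrations by parts show that its integral against the inner part of $b$ is $O(\beta D^2)$, because $b(0)=0$. Against the inner part of $\partial_pb$ it is $O(\beta D)$. The initial interval $t\lesssim\lambda\Lambda$, in which this wave is incomplete, contributes $\prec\beta\Lambda^{1/2}$ in norm. Since $\lambda^{-2}\beta\sqrt T=\sqrt\pi\,\lambda^{-1}\sqrt{n_*}$, (6.3) follows.

Now substitute (4.1) and (3.6) into (3.1). The correction $\xi h_s$ cancels the leading forcing by $h_s$, leaving

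$$\dot u-2i\hat\Omega u=\varphi d-2i\omega\xi h_r-\xi\dot h_s+2\sigma N+O(\beta^3e^{-|p|})+O(\mu\omega^{-3})\big(|\varphi|+|h_r|+|h_s|\big).\tag{6.4}$$

The functions $d$, $\omega\xi$ and $\xi$ are constant multiples of elements of $\mathcal B$. The remaining contributions to (6.1) are bounded as follows.

* By (4.5) and (4.6), $\int\|\sigma N\|dt\prec\beta^{2/3}$. The cutoff term is smaller still.
* By (3.7), the jumps of $u$ are $O(\beta^2+\beta|C|)$. Hence $\|j\|\prec\beta^{2/3}$.
* By (3.1) and $v(0)=0$, we have $|\dot h_s|\lesssim|F|n_*+(|\varphi|+|h|+\beta^3)\|C\|$. Hence $\|\dot h_s\|_t\lesssim\lambda^{-3/2}\sqrt{n_*}$.
* The last term of (6.4), taken as $S_2$, contributes $\lambda^{-1/2}(\|\varphi\|_t+\|h_r\|_t+\|h_s\|_t)$. Here $\|h_s\|_t\lesssim n_*\sqrt T\asymp\lambda^{-1/2}\sqrt{n_*}$.

Put $Q=\lambda^{-1}\sqrt{n_*}+\|u(t_0)\|$. From (6.1), and from (3.10) with (6.3),

$$\|u\|_*\lesssim Q+\|\varphi\|_t+\|h_r\|_t,\qquad \|h_r\|_t\lesssim Q+\lambda^{-1/2}\|u\|_* .$$

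In (3.8), apply (6.2) to the part of $u$ driven by $\varphi d$, and apply (6.1) to the rest. With (6.3) this gives

$$\|\varphi\|_t\le\frac{3e^2}{4\pi}\|\varphi\|_t+O\big(Q+\|h_r\|_t+\lambda^{-1/2}(\|u\|_*+\|\varphi\|_t)\big).$$

For $e\le2$ the first coefficient is at most $3/\pi<1$. Thus $\|u\|_*$, $\|\varphi\|_t$ and $\|h_r\|_t$ are all $O(Q)$.

Initially $\|u\|\lesssim\beta^{3/4}$. Induction over the windows therefore gives

$$\sup_t\|u\|+\|\mu^{1/2}u/\omega\|_{t,p}+\|\varphi\|_t+\|h_r\|_t\lesssim\lambda^{-1}\sqrt{n_*}.\tag{6.5}$$

This improves (4.4) and closes the continuity argument. Parts (b) and (c) now hold up to $s_*T$.

Equation (2.7) follows from (3.9) and (6.5). For (2.6), equations (4.6) and (6.5) allow us to replace $N$ by $|C^S|^2$ with an $L^1$ error $O(n_*/\lambda)$. Apply (4.10) and change variables by $|dk|=|F|dt$. Replacing $(1-\kappa)^2e^{-\pi/|D|}$ by $e^{-\pi/|F|}$ costs $O(\beta^cn_*)$, by (4.5). This completes the proof of the Theorem.

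The adiabatic number $\mathcal N$ of [1] satisfies $|\sqrt{\mathcal N}-\sqrt N|\lesssim\omega^{-2}$, by (3.4). Hence (2.6) also holds for $\mathcal N$ if the momenta $|p|<\beta^{-1/2}$ are omitted. That band contains the virtual polarization cloud, and it is exponentially narrower than the scale $L$ of the created distribution.

## VII. Summary and Outlook

We have derived the local Vlasov–Maxwell description from the mean field equations in the weak field limit proposed in [1]. The coupling is fixed, the field is self-consistent, and the error is controlled over exponentially long times. In the constant field basis the delta function source is asymptotically exact, and its coefficient is the mean pair number $e^{-\pi/|F|}$. No random phase assumption is needed, because the decreasing half periods themselves dephase successive bursts. The solution also gives the screening time (2.9) with its prefactor, the burst profiles, and the universal half periods $2T/M_n$.

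The result concerns mean field scalar QED in one space dimension and a fixed number of oscillations. Occupation numbers remain exponentially small there, so the theorem does not test the Bose factor. Initial states containing more than an exponentially small number of pairs relative to the constant field vacuum are not covered. The bound $e\le2m$ includes the coupling $e=m$ used numerically in [1]. It enters only in closing the estimate for $\varphi$, and we do not claim that it is optimal. Larger couplings, fermions, and three dimensions are not treated here.

## Appendix A: Existence and the Constant Field Solutions

For existence, use (3.1) with $z=\omega-iFp/2\omega^2$. Then $\sigma=O((|\dot F|+F^2)/\omega^2)$ for bounded $F$, and $J=\pi^{-1}\int v(N+\operatorname{Re}C)dp$.

Work with the norm $\sup_k(1+k^2)|C_k|$, which is finite initially. A change in $a$ changes $\omega$ by at most the same amount, uniformly in $k$. So on a short interval of length $t$, a change in $\dot F$ changes this norm by $O(t\sup|\delta\dot F|)$. The map $\dot F\mapsto-e^2J$ is therefore a contraction on continuous functions.

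The energy (2.3) is conserved by dominated convergence, and it bounds $F$. Equation (3.1) with $z=\omega$ then bounds $N$ on finite intervals. Consequently

$$|\dot F(t)|\lesssim\sup_k(1+k^2)|C_k|\lesssim1+\int_0^t|\dot F|\,dt',$$

with constants depending on the interval. Gronwall's inequality gives global existence.

To prove (3.4), take $p\ge0$ and solve the Riccati equation formally by $\sum_nD^nz_n$, where

$$z_0=\omega,\qquad 2i\omega z_n=z_{n-1}'-i\sum_{j=1}^{n-1}z_jz_{n-j}.$$

Each $z_n$ is a symbol of order $1-2n$, and lies in $i^n\mathbb R$. The truncation $Z_n$ has residual $\mathcal R_n=O(D^{n+1}\omega^{-2n})$. The difference $r=z-Z_n$ solves

$$r(p)=-\frac1D\int_p^\infty\exp\Big(-\frac{2i}D\int_p^qZ_n\Big)\,\big(ir^2-\mathcal R_n\big)(q)\,dq .$$

The exponential is bounded, since $\operatorname{Im}Z_n/D=-p/2\omega^2+O(D^2\omega^{-5})$. For $n\ge2$ and small $D$, contraction gives $r=O(|D|^n\omega^{1-2n})$.

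The solution is independent of $n$, because $z-\omega\to0$ selects a unique solution. A $p$ derivative of $r$ is estimated from the differential equation, and a $D$ derivative from its variational equation by the same integral. Each costs at most a factor $\omega^2/D^2$. Since $n$ is arbitrary, (3.4) follows, including smoothness at $D=0$.

## Appendix B: The Smoothing Estimate

Take a window with $D\ge0$, and set $\eta=\beta^{5/16}$. By (5.5), $\int F_-\le\eta$ and $\int(\mu-5F)_+\le1$.

The Riccati equation gives $D\partial_p\Omega=-2\Omega\operatorname{Im}z$ for the unmodified $z$. So (3.4) and (3.5) imply $|\partial_p\Omega-v|\lesssim D^2|v|+\lambda\beta$. With (4.5), we obtain

$$\partial_p\hat\Omega/v\ge\tfrac12,\qquad |\partial_p^2\hat\Omega|+|\partial_p^3\hat\Omega|\lesssim1\qquad(|p|\ge\eta).\tag{B1}$$

These properties are preserved by time reversal combined with $p\to-p$ and complex conjugation.

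**Shifted amplitudes.** Let $\tilde a=a(t_0)+\int_{t_0}^tF_+$. It is nondecreasing, and $0\le\tilde a-a\le\eta$. Define

$$q_+=k+\tilde a-2\eta,\qquad q_-=k+\tilde a+\eta,\qquad g_\pm=g(q_\pm)\,1_{\pm q_\pm>0}.$$

Then $g-g_+-g_-=O(\eta\omega^{-7/4})$. We have $\mu\ge\beta^{3/5}$ and $\eta\beta^{-3/10}\to0$. So this difference changes $\|\langle g,u\rangle\|_t$ by $o(1)\|\mu^{1/2}u/\omega\|_{t,p}$. As part of a source, it is a term $S_2$ of norm $o(1)\|\psi\|_t$.

**The kernel.** For $s=t-t'\ge0$, the response from a source $\tilde g_+$ at time $t'$ to an amplitude $g_+$ at time $t$ is

$$K(t,t')=\int_0^\infty g(q+\Delta)\,\tilde g(q)\,e^{i\Phi(q)}dq,\qquad \Delta=\tilde a(t)-\tilde a(t'),\qquad \Phi=2\int_{t'}^t\hat\Omega .$$

It is bounded. Put

$$\alpha=v(\Delta),\qquad I=\int_{t'}^tv\big(\tilde a(t'')-\tilde a(t')\big)dt''.$$

By (B1), $\Phi'\gtrsim sv(q)+I$ and $|\Phi''|+|\Phi'''|\lesssim s$. For $q\le1$, the amplitude and its first two derivatives are $O(q(q+\alpha))$, $O(q+\alpha)$ and $O(1)$ respectively. For $q\ge1$ they are all $O(q^{-3/2})$.

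For $s\ge1$, cut off smoothly at $q\sim\varrho=(\sqrt s+I)^{-1}$ and integrate the outer part by parts twice. This gives

$$|K|\lesssim\varrho^2(\varrho+\alpha)+\int_\varrho^1\frac{(q+\alpha)\,dq}{q\,(sq+I)^2}+s^{-2}\lesssim s^{-3/2}+\alpha\,s^{-3/5}(1+I)^{-2/3}.\tag{B2}$$

In the last step we used $sq+I\gtrsim\sqrt s+I$ for $q\ge\varrho$, and $I\le s$.

The first term of (B2) is integrable. For the second, the Cauchy–Schwarz inequality gives

$$\Big|\int_{s\ge S}\alpha s^{-3/5}(1+I)^{-2/3}\psi\,dt'\Big|^2\lesssim S^{-1/5}\int\alpha^2(1+I)^{-4/3}|\psi|^2dt'.$$

Since $\partial_tI=\alpha\le1$, the weight on the right has a bounded integral over $t$. Thus $K$ is bounded on $L^2$, and its part with $s\ge S$ has norm $O(S^{-1/10})$. Time reversal gives the same result for the $(-,-)$ kernel.

Let $\mathcal T_\pm\psi=\int g_\pm\psi\exp(-2i\int_{t_0}^t\hat\Omega)\,dt$. The kernels of $\mathcal T_\pm^*\mathcal T_\pm$ are the ones just estimated and their adjoints, so $\mathcal T_\pm$ are bounded.

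Monotonicity of $\tilde a$ excludes a response from $+$ to $-$. It also makes the response from $-$ to $+$ automatically retarded, so that it has the form $\mathcal T_+^*\mathcal T_-$. All responses between shifted amplitudes are therefore bounded on $L^2$.

**Proof of (6.1).** For a source $S$ we have

$$\frac d{dt}\|u\|^2=2\operatorname{Re}\int Su^*dp,$$

$$\frac d{dt}\int|u|^2\arctan p\,dp=F\|u/\omega\|^2+2\operatorname{Re}\int Su^*\arctan p\,dp .$$

Also $\|\mu^{1/2}u/\omega\|_{t,p}^2\le5\int F\|u/\omega\|^2dt+\sup_t\|u\|^2$.

For $S=\psi g_\pm$, these identities and the response bounds control the first two terms of $\|u\|_*$. Here we use that $g\arctan p$ is a bounded multiple of an element of $\mathcal B$. The shift errors are absorbed as described above.

For initial data and the sources $S_1,S_2$, the same identities control those two terms directly. The third term follows by duality. One pairs $u$ with the backward solution driven by $\psi g_\pm$, whose first two norms have just been bounded.

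Finally, a mode with $\gamma_n\ne0$ has $p>0$ in the window exactly when $t>\tau_n$. The jumps thus produce $1_{p>0}$ times a homogeneous solution of norm $\|j\|$. Since $\mathcal B$ is preserved by multiplication by $1_{p>0}$, (6.1) follows.

**Proof of (6.2).** For bounded $s$, the $(\pm,\pm)$ kernels with $g=\tilde g=d$ converge uniformly as $\lambda\to\infty$ to

$$\int_{\pm p>0}d^2e^{2i\omega s}dp .$$

By the tail bound above, the convergence holds in operator norm. Plancherel's theorem then gives

$$\|\mathcal T_\pm\|^2\le\sup_p\frac{\pi d^2}{|v|}+o(1)=\frac\pi{6\sqrt3}+o(1).$$

The imaginary part of the sum of the two limiting retarded kernels is $\theta(s)\int d^2\sin(2\omega s)\,dp$. At frequency $2x$ its Fourier transform is

$$\frac18\int\frac{p^2\,dp}{\omega^3\,[\omega^2-(x+i0)^2]}.$$

For $|x|\le1$ this lies between 0 and $1/4$. For $x>1$, with $V=\sqrt{1-x^{-2}}$, it equals

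$$\tfrac14(1-V^2)\big(1-V\operatorname{artanh}V+i\pi V/2\big).$$

Negative $x$ gives the complex conjugate. The real part has modulus at most $1/4$, because $\operatorname{artanh}V\le V/(1-V^2)$. The imaginary part is at most $\pi/(12\sqrt3)$. The total norm is therefore at most

$$\frac14+\frac\pi{12\sqrt3}+\frac\pi{6\sqrt3}+o(1)=\frac14+\frac\pi{4\sqrt3}+o(1)<\frac34 .$$

## References

[1] Y. Kluger, E. Mottola and J. M. Eisenberg, Phys. Rev. D **58**, 125015 (1998), hep-ph/9803372.

[2] F. Sauter, Z. Phys. **69**, 742 (1931); J. Schwinger, Phys. Rev. **82**, 664 (1951).

[3] A. Casher, H. Neuberger and S. Nussinov, Phys. Rev. D **20**, 179 (1979); A. Białas and W. Czyż, Phys. Rev. D **30**, 2371 (1984).

[4] F. Cooper and E. Mottola, Phys. Rev. D **40**, 456 (1989); Y. Kluger, J. M. Eisenberg, B. Svetitsky, F. Cooper and E. Mottola, Phys. Rev. Lett. **67**, 2427 (1991).

[5] J. C. R. Bloch *et al.*, nucl-th/9907027; N. Tanji, arXiv:0810.4429.

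[6] H. Al-Naseri and G. Brodin, arXiv:2412.14099.

[7] R. Ruffini, G. V. Vereshchagin and S.-S. Xue, arXiv:0706.4363.

[8] M. V. Berry, Proc. R. Soc. Lond. A **429**, 61 (1990); G. A. Hagedorn and A. Joye, math-ph/0309012; R. Dabrowski and G. V. Dunne, Phys. Rev. D **90**, 025021 (2014).

[9] C. Fermanian Kammerer and C. Lasser, arXiv:1605.03520; R. Carles and C. Fermanian Kammerer, arXiv:1211.7195.

[10] N. Leopold and C. Saffirio, arXiv:2308.16074.

[11] S. E. Gralla and M. Mizuno, arXiv:2511.23464.

[12] T. Kato, Math. Ann. **162**, 258 (1966).

[13] R. L. Frank and Z. Gang, arXiv:1906.07908.
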